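# The optimal exponential rate of Gromov–Hausdorff convergence for immortal Kähler–Ricci flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Tosatti and Zhang proved that the normalized Kähler–Ricci flow on a compact Kähler manifold with semiample canonical bundle converges to the canonical model in the Gromov–Hausdorff topology. We prove that the distance functions converge uniformly, across all singular fibres, with error $O(t^{9/2}e^{-t/2})$. The exponent $1/2$ is optimal for every collapsing flow, and the bound $O(e^{-t/2})$ is false in general.

## 1. Introduction

Let $(X,\omega_0)$ be a compact connected Kähler manifold of dimension $n$, with $K_X$ semiample and Kodaira dimension $m\ge1$. Let $\omega(t)$ solve
$$\partial_t\omega=-\operatorname{Ric}(\omega)-\omega,\qquad \omega(0)=\omega_0,$$
and let $d_t$ be its distance function. Let $f:X\to Y$ be the Iitaka fibration onto the canonical model, and let $D\subset Y$ consist of the singular points of $Y$ and the critical values of $f$. Put $Y^\circ=Y\setminus D$, $X^\circ=f^{-1}(Y^\circ)$ and $k=n-m$.

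Song and Tian [ST1] constructed a twisted Kähler–Einstein metric $\omega_{\rm can}$ on $Y^\circ$. Székelyhidi [Sz] proved that its metric completion is homeomorphic to $Y$. We denote the completion by $(Y,d_{\rm can})$.

### Previous results

Lee, Tosatti and Zhang [LTZ] proved the Song–Tian conjecture that $(X,d_t)\to(Y,d_{\rm can})$ in the Gromov–Hausdorff topology. Earlier cases include those of Wang [Wa] and Li–Tosatti [LT1]. Fong and Liu [FL] gave a second proof and treated constant scalar curvature metrics. Neither [LTZ] nor [FL] gives a rate.

Related results are smooth convergence on $X^\circ$ [HLT], uniform convergence of the scalar curvature [ZZ], and qualitative stability of distances in a fixed Kähler class under a Ricci lower bound [GSS]. Without singular fibres, the potentials converge at the rate $(1+t)e^{-t}$ [TWY, Lemma 2.2]. To my knowledge, no rate of Gromov–Hausdorff convergence was known in the general case.

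### New results

**Theorem 1.** There is $C=C(X,\omega_0)$ such that for all $t\ge0$,
$$\sup_{x,x'\in X}\big|d_t(x,x')-d_{\rm can}(f(x),f(x'))\big|\le C(1+t)^{9/2}e^{-t/2}.$$
In particular, the same bound holds for $d_{GH}\big((X,d_t),(Y,d_{\rm can})\big)$ and for the $d_t$-diameter of every fibre of $f$.

No assumption is made on the singularities of $Y$ or of $f$. For $y\in Y^\circ$, let $\omega_y$ be the Ricci-flat metric on $X_y=f^{-1}(y)$ in the class $[\omega_0|_{X_y}]$.

**Theorem 2.** There is $c_m>0$, depending only on $m$, such that if $m<n$ then
$$\liminf_{t\to\infty}e^{t/2}d_{GH}\big((X,d_t),(Y,d_{\rm can})\big)\ge c_m\sup_{y\in Y^\circ}\operatorname{diam}(X_y,\omega_y).$$

Thus whenever $0<m<n$,
$$\lim_{t\to\infty}\frac1t\log d_{GH}\big((X,d_t),(Y,d_{\rm can})\big)=-\frac12 .$$
On a minimal properly elliptic surface with a fibre of type $I_b$, $b\ge1$, the $j$-invariant has a pole, so the supremum in Theorem 2 is infinite. Hence $(1+t)^{9/2}$ cannot in general be replaced by a constant. I do not claim that the power $9/2$ is optimal.

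The proof of Theorem 1 has two ingredients. Theorem 7 gives global convergence of the potentials at the rate $(1+t)^3e^{-t}$. Theorem 3 shows that changing a potential by $h^2$ increases distances by at most $h$, up to logarithmic factors, without a uniform pointwise Ricci bound. From [LTZ] we use the Hölder continuity of the limit potential, but not the convergence theorem.

### Conventions

Write $dd^c=i\partial\bar\partial$. For a real $(1,1)$-form $\theta$ and a real vector $W$, write $\theta[W]=\theta(W,JW)$. The Riemannian metric of $\omega$ is $|W|^2=\omega[W]$, and $\nabla,\Delta$ are Riemannian. Then
$$dd^c\phi[W]=\tfrac12\big(\nabla^2\phi(W,W)+\nabla^2\phi(JW,JW)\big).$$
We put $R=\operatorname{tr}_\omega\operatorname{Ric}$. We say that $u$ is *dominated* by $\theta$ if $2i\partial u\wedge\bar\partial u\le\theta$. Equivalently, $du(W)^2\le\theta[W]$ for all $W$. This notion comes from [DS, Vi], and it also makes sense for currents. Pullbacks by $f$ are usually omitted.

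Let $\omega_Y$ be the multiple of the Fubini–Study form on $Y$ whose pullback equals $dd^c\log\Omega$ for a smooth volume form $\Omega$ on $X$. Put $V=\int_{X_y}\omega_0^k$. The flow is
$$\omega(t)=(1-e^{-t})\omega_Y+e^{-t}\omega_0+dd^c\varphi,\qquad \dot\varphi+\varphi=\log\frac{e^{kt}\omega(t)^n}{\binom nmV\Omega},\qquad\varphi(0)=0.$$

### Quoted results

**(Q1)** [ST1] The density $f_*\Omega/\omega_Y^m$ is in $L^p(\omega_Y^m)$ for some $p>1$. We have $\omega_{\rm can}=\omega_Y+dd^c\varphi_\infty$ and $\omega_{\rm can}^m=e^{\varphi_\infty}f_*\Omega$, where $\varphi_\infty$ is bounded, $\omega_Y$-psh, and smooth on $Y^\circ$. The form $\omega_{WP}=\omega_Y-dd^c\log f_*\Omega$ is semipositive on $Y^\circ$.

**(Q2)** The space $(Y,d_{\rm can})$ is $\mathrm{RCD}(-1,2m)$ and has the usual topology of $Y$ [Sz, Theorem 15]. The function $\varphi_\infty\circ f$ is in $C^\alpha(X)$ for some $\alpha\in(0,1)$ [LTZ, Theorem 3.1].

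**(Q3)** [ST2, Zh, JS] Uniformly in $t$,
$$|\varphi|+|\dot\varphi|+\operatorname{tr}_{\omega(t)}\omega_Y+|\nabla(\dot\varphi+\varphi)|+|R|+\operatorname{diam}(X,d_t)\le C.$$

**(Q4)** [TWY] Let $\omega_F=\omega_0+dd^c\rho$, with $\rho\in C^\infty(X^\circ)$, restrict to $\omega_y$ on each fibre. Then $|\omega(t)-\omega_{\rm can}-e^{-t}\omega_F|_{\omega(t)}\to0$ locally uniformly on $X^\circ$.

**(Q5)** [SW] If $N^{-1}\omega_0\le\omega\le N\omega_0$ on $X\times[t-1,t+1]$, then $|\mathrm{Rm}|+|\nabla\mathrm{Rm}|\le CN^C$ at time $t$, with $C=C(X,\omega_0)$.

**(Q6)** On $(X,\omega_0)$ and on $(Y,\omega_Y)$, the complex Monge–Ampère equation with an $L^p$ density ($p>1$) of the correct mass has a bounded solution [Ko, EGZ1]. Where the density is continuous, the solution is a viscosity subsolution [EGZ2]. That is, a smooth function touching it from above defines at that point a semipositive form whose top power is at least the given measure.

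**(Q7)** [BM, Theorem 3.2] On a compact manifold with $\operatorname{Ric}\ge0$ and diameter $d$, if $\Delta w\le A$ for a constant $A\geq 0$, then $w$ is at least its mean minus $Cd^2A$. Here $C$ depends only on the dimension.

## 2. From potentials to distances

**Theorem 3.** Given $n\ge2$ and $K\ge1$, there are $h_0,C_*>0$ with the following property. Let
$$0<h\le h_0,\qquad \log(1/h)\le\Lambda\le h^{-1/2},\qquad r=e^{-\Lambda}.$$
Let $(M,\omega)$ be a compact connected Kähler manifold of dimension $n$ such that:

* **(A)** $\operatorname{diam}M\le K$, $R\le K$, $|\mathrm{Rm}|\le r^{-2}$, $|\nabla\mathrm{Rm}|\le r^{-3}$ and $\operatorname{inj}M\ge r$.
* **(B)** $\operatorname{Ric}\ge-K\omega+dd^cF_j$ for $j=1,2$, where $F_1,F_2$ are smooth, $|\nabla F_1|\le K$ and $|F_2|\le h$.

Let $u:M\to\mathbb R$ belong to $W^{1,2}$, with $\int|\nabla u|^2\le K$. Assume that:

* **(C)** the oscillation of $u$ on every ball of radius $r$ is at most $h\Lambda$;
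* **(D)** outside a closed set $E$ of volume at most $e^{-C_*\Lambda}$, $u$ is dominated by $\omega+dd^c\phi$, where $\phi$ is $\omega$-psh on $M$ and $|\phi|\le h^2$.

Then $|u(x)-u(y)|\le d(x,y)+C_*h\Lambda$ for all $x,y\in M$.

We replace a geodesic from $y$ to $x$ by a flux built from two Green functions. This is a stationary analogue of entropic interpolation, and Step 4 is analogous to the Hessian estimates of [GiT]. In this section constants depend only on $n$ and $K$.

### Step 1. Rough estimates

Put $\lambda=1/h$ and let $G>0$ be the kernel of $(\lambda^2-\Delta)^{-1}$. At scale $r$ the geometry is bounded and $\lambda r\le1$. With $s=\min(d(x,p),r)$, we therefore have
$$
\begin{gathered}
|\nabla^j\log G(x,\cdot)|(p)\le Cs^{-j}\quad(j=1,2),\qquad G(x,p)\le Cs^{-2n},\\
G(x,p)\ge cs^{2-2n}\quad\text{if }d(x,p)\le2r.
\end{gathered}\tag{2.1}
$$
The first bound follows from the Harnack and Schauder estimates. The second follows from Harnack and $\int G(x,\cdot)=h^2$. The third follows from comparison with the Dirichlet Green function of a coordinate ball, and Harnack.

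Fix $x,y$ with $d(x,y)\ge2r$. Define
$$
\begin{gathered}
a=\log G(y,\cdot),\qquad b=\log G(x,\cdot),\qquad Z=-\log G(x,y),\\
z=b-a,\qquad \ell=a+b+Z,\qquad d\nu=e^\ell\,d\mathrm{vol},\qquad H=|\nabla^2a|+|\nabla^2b|+|\nabla\ell|^2 .
\end{gathered}
$$
On $M\setminus\{x,y\}$ the function $z$ is proper, and
$$\Delta a+|\nabla a|^2=\lambda^2=\Delta b+|\nabla b|^2,\qquad\text{so}\quad|\nabla a|^2+|\nabla b|^2\le C(\lambda^2+H).\tag{2.2}$$

By (2.1), $Z\ge-C\Lambda$, and $|z-Z-b|\le C$ on $B(x,r)$. In particular $z\le Z+C\Lambda$ on $\partial B(x,r^3)$. The maximum principle, applied to $e^{Z+C\Lambda}G(y,\cdot)-G(x,\cdot)$, extends this inequality to the complement of that ball. The situation at $y$ is symmetric. We can thus fix $C_1$ so that $Z_1=Z+C_1\Lambda$ is positive and
$$\{z\ge Z_1\}\subset B(x,r^3),\qquad\{z\le-Z_1\}\subset B(y,r^3).\tag{2.3}$$
The lower bound in (2.1) shows that $\{|z|\le Z_1+2\}$ has distance at least $e^{-C\Lambda}$ from $x$ and $y$. Hence
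$$|\nabla a|+|\nabla b|+H\le e^{C\Lambda}\quad\text{on }\{|z|\le Z_1+2\}.\tag{2.4}$$

### Step 2. Integral identities

In integrals over $M$, functions of one variable are evaluated at $z$. For an interval $I$, the symbol $\int_I\cdots d\nu$ denotes integration over $\{z\in I\}$. Put $\mathcal H(I)=\int_IH^2d\nu$.

The equation for $G$ gives $\operatorname{div}(e^\ell\nabla z)=\delta_y-\delta_x$. Testing with a primitive of $\eta\in C_c(\mathbb R)$ gives
$$\int\eta\,|\nabla z|^2d\nu=\int_{\mathbb R}\eta.\tag{2.5}$$
By (2.2), $2\Delta e^\ell=(4\lambda^2+|\nabla\ell|^2-|\nabla z|^2)e^\ell$. So for $\xi\in C_c^\infty(\mathbb R)$,
$$\int\xi^2(4\lambda^2+|\nabla\ell|^2)\,d\nu=\int_{\mathbb R}\xi^2-4\int\xi\xi'\langle\nabla z,\nabla\ell\rangle\,d\nu .$$
Young's inequality and (2.5) now yield
$$4\lambda^2\int\xi^2d\nu\le\int_{\mathbb R}(\xi^2+4\xi'^2),\tag{2.6}$$
$$\int_I(\lambda^2+|\nabla a|^2+|\nabla b|^2)\,d\nu\le C|I|\qquad\text{if }|I|\ge1.\tag{2.7}$$

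We record two consequences. By Cauchy–Schwarz,
$$\int_IH(\lambda^2+H)\,d\nu\le C\lambda\sqrt{|I|\,\mathcal H(I)}+\mathcal H(I)\qquad\text{if }|I|\ge1.\tag{2.8}$$
Also, by (2.4), $z$ and $\ell$ vary by at most $1$ on a ball of radius $e^{-C\Lambda}$ about any point of $\{|z|\le Z_1+1\}$. So (2.7) gives
$$e^\ell\le e^{C\Lambda}\quad\text{on }\{|z|\le Z_1+1\}.\tag{2.9}$$

Next put $q=|\nabla a|^2-\lambda^2=-\Delta a$ and $\Gamma=|\nabla^2a|^2+\operatorname{Ric}[\nabla a]$. Bochner's formula reads $\Delta q+2\langle\nabla a,\nabla q\rangle=2\Gamma$. Since $2\nabla a=\nabla\ell-\nabla z$, this says that
$$\operatorname{div}\big(e^\ell(\nabla q-q\nabla z)\big)=2\Gamma e^\ell$$
away from the poles. Hence, for $\eta\in C_c^\infty(\mathbb R)$,
$$2\int\eta\,\Gamma\,d\nu=\int q\,(\eta''+\eta')\,|\nabla z|^2d\nu.\tag{2.10}$$
The same identity holds for $b$ in place of $a$, with $\eta''-\eta'$ in place of $\eta''+\eta'$.

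### Step 3. The effect of a small potential

Suppose $|F|\le\delta$, where $\delta\ge h^2$, and that $\Delta F\ge-C$ as a distribution. We will take $(F,\delta)=(\phi,h^2)$ or $(-F_2,h)$. The second choice is allowed by the trace of (B) and $R\le K$. Testing with $(F+\delta)\zeta^2$ gives the Caccioppoli inequality, in $L^2(d\mathrm{vol})$ norms:
$$\|\zeta\nabla F\|\le C\sqrt\delta\,\|\zeta\|+C\delta\|\nabla\zeta\|\qquad(\zeta\text{ Lipschitz}).\tag{2.11}$$

Let $\xi$ be supported in $I$, with $|\xi^{(j)}|\le CT^{-j}$ for $j=0,1,2$, where $1\le T\le|I|$. We claim that for $W\in\{\nabla a,\nabla b,\nabla z\}$,
$$\Big|\int\xi^2\,dd^cF[W]\,d\nu\Big|\le C\delta\Big(\mathcal H(I)+\lambda\sqrt{|I|\,\mathcal H(I)}+\frac{\lambda^2|I|}{T^2}\Big).\tag{2.12}$$

Put $\zeta=\xi(z)e^{\ell/2}$. Integration by parts gives
$$\int\zeta^2\nabla^2F(W,W)=-\int\zeta^2\,\nabla_iF\,\nabla_j(W^iW^j)+\int F\,\nabla_i\big(W^iW^j\nabla_j\zeta^2\big).$$
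By (2.11), applied to $|W|\zeta$, the absolute value of the right side is at most
$$C\sqrt\delta\,\|\zeta W\|\,\|\zeta\nabla W\|+C\delta\int\Big(\zeta^2|\nabla W|^2+|W|^2\big(|\nabla\zeta|^2+|\nabla^2\zeta^2|\big)\Big).$$
The same bound holds for $JW$, since $J$ is parallel. Now $\sqrt\delta\le\delta\lambda$ and $|\nabla W|\le H$, while $\|\zeta W\|^2\le C|I|$ by (2.7). By (2.2),
$$|W|^2\le C(\lambda^2+H),\qquad|\nabla\zeta|^2+|\nabla^2\zeta^2|\le C(H+\lambda^2T^{-2})e^\ell .$$
With (2.7) and (2.8), this proves (2.12).

### Step 4. The Hessian estimate

Assume $Z\le\lambda$ in this step and the next.

**Claim.** There is $C_2$ such that, if $T\ge C_2\Lambda$, $T\le|I|\le10T$, and the $T$-neighbourhood of $I$ lies in $[-Z,Z]$, then
$$\mathcal H(I)\le C\lambda^2/T.\tag{2.13}$$

First let $I$ be any bounded interval, and let $I'$ be its $\tau$-neighbourhood, with $\tau\ge1$. Take $\eta=\xi^2$, where $\xi=1$ on $I$, $\xi$ is supported in $I'$, and $|\xi^{(j)}|\le C\tau^{-j}$.

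Integrate $\operatorname{div}(\eta|\nabla\ell|^2e^\ell\nabla\ell)$ over $M$. Since $\langle\nabla z,\nabla\ell\rangle=\Delta a-\Delta b$, Young's inequality gives
$$\int\eta|\nabla\ell|^4d\nu\le C\int\eta|\nabla^2\ell|^2d\nu+C\tau^{-1}\mathcal H(I').$$
To estimate the Hessians of $a$ and $b$, use (2.10). Bound its right side by (2.8). Bound the Ricci term from below by (B) with $j=2$, (2.7) and (2.12). Altogether,
$$\mathcal H(I)\le C\Big(\frac1\tau+h\Big)\mathcal H(I')+C\Big(1+\frac\lambda\tau\Big)\sqrt{|I'|\,\mathcal H(I')}+C|I'|\Big(1+\frac{\lambda}{\tau^2}\Big).$$
If $h_0$ is small and $\tau$ is at least a large constant $\tau_0$, it follows that
$$\mathcal H(I)\le\tfrac12\mathcal H(I')+C|I'|(1+\lambda^2\tau^{-2}).$$

Now let $I$ be as in the claim. By (2.4) and (2.7), $\mathcal H([-Z,Z])\le2^N$ for some integer $N\le C\Lambda$. Iterate the last inequality $N$ times, with $\tau_j=\tau_0+T/(4j^2)$. If $C_2$ is large, then $\sum_{j=1}^N\tau_j\le T$. Since $T\le\lambda$, we obtain
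$$\mathcal H(I)\le1+C\sum_{j\ge1}2^{-j}\,T\,(1+j^4\lambda^2T^{-2})\le C\lambda^2/T .$$
This proves the claim.

Call $\xi$ an *inner cutoff* if it is supported in an interval as in the claim and $|\xi^{(j)}|\le CT^{-j}$ for $j\le2$. For inner cutoffs, (2.12) becomes
$$\Big|\int\xi^2\,dd^cF[W]\,d\nu\Big|\le C\delta\lambda^2.\tag{2.14}$$
Call $\xi$ an *end cutoff* if it is supported in an interval of length $C\Lambda$ and $|\xi|+|\xi'|\le C$.

Fix a smooth $\xi_0\geq 0$ that equals $1$ on $[-Z_1,Z_1]$, is supported in $[-Z_1-1,Z_1+1]$, is monotone on each half-line, and has bounded first and second derivatives. Put $\eta=\xi_0^2$. Take a partition of unity by squares, adapted to the dyadic Whitney decomposition of $(-Z,Z)$ and stopped at scale $C\Lambda$. It gives
$$\eta=\sum_{i\ge 1}\xi_i^2,$$
with at most $C\log\lambda\le C\Lambda$ inner cutoffs and at most two end cutoffs. If $Z\le C\Lambda$, the single end cutoff $\xi_0$ suffices.

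### Step 5. The variation of $u$

We prove that
$$u(x)-u(y)\le h\max(Z,0)+Ch\Lambda.\tag{2.15}$$
Integration by parts gives
$$\int\eta\,du(\nabla z)\,d\nu=-\int u\,\eta'\,|\nabla z|^2d\nu .$$
By (2.3), (2.5) and (C), the right side differs from $u(x)-u(y)$ by at most $2h\Lambda$. We estimate the left side.

By (2.4) and (2.9), the set $E$ contributes at most $e^{C\Lambda}\operatorname{vol}(E)^{1/2}$. This is at most $h$ if $C_*$ is large.

For an inner cutoff $\xi$, use Cauchy–Schwarz, (D), (2.5), (2.6), and (2.14) with $\delta=h^2$:
$$
\begin{aligned}
\int_{M\setminus E}\xi^2du(\nabla z)\,d\nu
&\le\Big(\int\xi^2d\nu\Big)^{1/2}\Big(\int\xi^2(\omega+dd^c\phi)[\nabla z]\,d\nu\Big)^{1/2}\\
&\le\frac h2\Big(\int_{\mathbb R}\xi^2+C\Big).
\end{aligned}
$$
The inner cutoffs are supported in $[-Z,Z]$, so together they contribute at most $h\max(Z,0)+Ch\Lambda$.

For an end cutoff put $\zeta=\xi e^{\ell/2}$. The trace of (D), together with (2.11) and (2.7), gives
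$$\int_{M\setminus E}\zeta^2|\nabla u|^2\le\int\zeta^2\big(n+\tfrac12\Delta\phi\big)\le C\|\zeta\|^2+Ch^2\|\nabla\zeta\|^2\le Ch^2\Lambda .$$
Since $\int\xi^2|\nabla z|^2d\nu\le C\Lambda$, an end cutoff contributes at most $Ch\Lambda$. This proves (2.15).

### Step 6. A gradient estimate

Suppose $2C_2\Lambda\le Z\le\lambda$. Choose $\kappa$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[Z/2,\infty)$, with $|\kappa^{(j)}|\le CZ^{-j}$. Apply (2.10) to $\kappa^2\eta=\sum(\kappa\xi_i)^2$. Each $\kappa\xi_i$ is again an inner or an end cutoff.

The right side of (2.10) has two parts. The part over $[0,Z/2]$ is at most $C\lambda^2/Z$, by (2.8) and (2.13). On $B(x,r^3)$ we have $|q-q(x)|\le C$, by (2.1). So by (2.3) and (2.5), the part over $[Z_1,Z_1+1]$ is at most $-q(x)+C$.

On the left side, an inner cutoff $\xi$ satisfies $\int\xi^2\Gamma\,d\nu\ge-C\lambda$. This follows from (B) with $j=2$, (2.7) and (2.14). For an end cutoff we use $F_1$. One integration by parts, followed by (2.2) and (2.7), gives
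$$
\begin{aligned}
\Big|\int\xi^2dd^cF_1[\nabla a]\,d\nu\Big|
&\le C\int|\xi|\,(\lambda^2+|\nabla^2a|)(|\nabla a|+|\nabla b|)\,d\nu\\
&\le\int\xi^2|\nabla^2a|^2d\nu+C\lambda\Lambda .
\end{aligned}
$$
Thus the whole left side is at least $-C\lambda\Lambda$. We conclude that $q(x)\le C\lambda^2/Z+C\lambda\Lambda$, and so
$$|\nabla a|(x)\le\lambda\,(1+C/Z+Ch\Lambda).\tag{2.16}$$

Now fix $y$ and let $x$ vary, so that $Z=-a(x)$. By (2.1), $Z<0$ on $B(y,2r)$. Define
$$\Theta(s)=\int_{2C_2\Lambda}^s\frac{d\tau}{1+C/\tau+Ch\Lambda}\qquad(2C_2\Lambda\le s\le\lambda),$$
and extend $\Theta$ continuously by constants. By (2.16), $\Theta(-a)$ is $\lambda$-Lipschitz, and it vanishes near $y$. Moreover $\Theta(s)\ge\min(s,\lambda)-C\Lambda$. Therefore
$$\min(Z,\lambda)\le\lambda\,d(x,y)+C\Lambda .$$

If $2r\le d(x,y)\le\frac12$, this forces $Z<\lambda$, because $\Lambda\le\sqrt\lambda$. Then (2.15) gives $u(x)-u(y)\le d(x,y)+Ch\Lambda$. For $d(x,y)<2r$ use (C). For arbitrary $x,y$, divide a minimizing geodesic into at most $2K+1$ pieces. This proves Theorem 3. ∎

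## 3. Estimates on the fibres

From now on constants may depend on $(X,\omega_0)$ and the fixed data.

Write $\Omega=f_*\Omega\wedge\mu_y$ on $X^\circ$. Then $\mu_y$ is a probability measure on $X_y$, and $\omega_y^k=V\mu_y$. Put
$$\mu_y^0=V^{-1}\omega_0^k|_{X_y},\qquad\beta=V^{-1}f_*(\omega_0^{k+1})\ge0 .$$

Choose sections of some $\mathcal O_Y(d)$ whose common zero set is $D$. Let $\sigma\le1$ be the sum of their squared Fubini–Study norms. Then $dd^c\log\sigma\ge-C\omega_Y$.

Locally, $\omega_Y^m\wedge\omega_0^k/\Omega$ is comparable to the sum of the squared moduli of the $m\times m$ minors of $df$. The Łojasiewicz inequality therefore gives $c\sigma^C\Omega\le\omega_Y^m\wedge\omega_0^k\le C\Omega$. Consequently
$$f_*\Omega\ge c\,\omega_Y^m,\qquad\mu_y\le C\sigma(y)^{-C}\mu_y^0.\tag{3.1}$$
By the implicit function theorem, within distance $c\sigma(y)^C$ of any of its points, $X_y$ is a single holomorphic graph of bounded slope.

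**Lemma 4.** There are $L\in C^\infty(Y^\circ)$ and $C_0,\gamma>0$ such that
$$L\ge1-\log\sigma,\qquad C_0\omega_{\rm can}-dd^cL\ge\omega_{WP}+\beta,\qquad\int_Xe^{2\gamma L}\Omega<\infty .$$

*Proof.* Call a form on $Y^\circ$ *tame* if it is at most $C\omega_Y+dd^cv$ for some smooth $v$ that is bounded above.

Let $Y'\to Y$ be a resolution obtained by blowing up centres over $D$. It has a Kähler form $\omega_{Y'}$ equal to $\omega_Y+\varepsilon\,dd^c\log|s|^2$ on $Y^\circ$, where $s$ defines an effective divisor lying over $D$. So every smooth real $(1,1)$-form on $Y'$ is tame.

The map $f$ lifts to a map from a modification of $X$ to $Y'$. Pushing forward shows that $\beta$ extends to a closed positive current on $Y'$. Such a current is a smooth form plus $dd^c$ of a quasi-psh function, so $\beta$ is tame.

Next,
$$\omega_{WP}=\omega_Y+\operatorname{Ric}(\omega_{Y'})+dd^c\log(\omega_{Y'}^m/f_*\Omega).$$
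By (3.1) and the Łojasiewicz inequality on $Y'$, the logarithm is at most $C-C\log\sigma$. Adding a multiple of $C\omega_Y+dd^c\log\sigma\ge0$ shows that $\omega_{WP}$ is tame.

Hence $\omega_{WP}+\beta\le C_0\omega_Y+dd^c(v+\log\sigma)$ for some $C_0$ and some $v$ bounded above. Set $L=C_0\varphi_\infty-v-\log\sigma+C$. The function $v+\log\sigma$ extends to a quasi-psh function on $X$, so Skoda's integrability theorem gives the last assertion. ∎

Embed $(X,\omega_0)$ isometrically in a Euclidean space. In the rest of this section, $B(x,s)$ denotes the intersection of $X_y$ with the Euclidean ball about $x\in X_y$. Put $r_y=e^{-CL(y)}$, with $C$ so large that $B(x,r_y)$ lies well inside the graph described above.

**Lemma 5.** Let $k\ge1$ and $y\in Y^\circ$. Let $u$ be a Lipschitz function on $X_y$, dominated by a smooth closed form $\theta\in[\omega_0|_{X_y}]$.

1. If $u$ extends to an $e^\Lambda$-Lipschitz function on $(X,\omega_0)$, with $\Lambda\ge1$, then $\operatorname{osc}_{X_y}u\le C\Lambda$.
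2. If $u_*$ is the mean of $u$ on any one ball $B(x_0,r_y)$, then $\int e^{c|u-u_*|}d\mu\le e^{CL(y)}$ for $\mu\in\{\mu_y,\mu_y^0\}$.

*Proof.* The fibre is minimal in $X$, so its Euclidean mean curvature is bounded independently of $y$. Its volume is fixed. The monotonicity formula [Si, §§17–18] gives $cs^{2k}\le\operatorname{vol}B(x,s)\le Cs^{2k}$ for $s\le1$. For Lipschitz $\chi\ge0$ it also gives
$$r^{-2k}\int_{B(x,r)}\chi\le C\int_{X_y}\chi+C\int_r^1s^{-2k}\int_{B(x,s)}|\nabla\chi|\,ds.\tag{3.2}$$
The closed positive current $\theta\wedge[X_y]$ on $X$ has fixed mass. By Lelong's monotonicity, $\int_{B(x,s)}|\nabla u|^2\le Cs^{2k-2}$. Hence
$$\int_{B(x,s)}|\nabla u|\le Cs^{2k-1}.\tag{3.3}$$

Take $r=e^{-\Lambda}$ in case 1 and $r=r_y$ in case 2. Let $\bar u(x)$ be the mean of $u$ on $B(x,r)$. The mean of $e^{c|u-\bar u(x)|}$ on $B(x,r)$ is at most $C$. In case 1 this is immediate. In case 2 it follows from (3.3) and the John–Nirenberg inequality [GT, Theorem 7.21] on the graph. In particular, $|\bar u(x)-\bar u(x')|\le C$ for $x'\in B(x,r/2)$.

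For $w>0$, apply (3.2) to $\chi=(1-|u-\bar u(x)|/w)_+$. We get
$$c-C/w\le C\operatorname{vol}\{|u-\bar u(x)|<w\}+C\log(1/r)/w .$$
Choose $w=C'\log(1/r)$ with $C'$ large. Then each set $\{|u-\bar u(x)|<w\}$ has volume bounded below, so only boundedly many of them can be pairwise disjoint. Since $X_y$ is connected, the range of $\bar u$ has no gaps longer than $C$. Therefore $\operatorname{osc}\bar u\le C\log(1/r)$.

This proves 1. For 2, cover $X_y$ by $Cr^{-2k}$ balls of radius $r$, sum the exponential estimates, and use (3.1). ∎

Normalize the function $\rho$ in (Q4) by
$$\sum_{j=0}^k\int_{X_y}\rho\,\omega_F^j\wedge\omega_0^{k-j}=0 .$$
Taking $dd^c$ in $y$ gives $f_*(\omega_F^{k+1})=V\beta$.

If a real $(1,1)$-form $\theta$ is positive on the fibres, let $\theta^{\rm hor}(x)$ be the form on $T_{f(x)}Y$ obtained by evaluating $\theta$ on $\theta$-horizontal lifts. It is the largest form whose pullback is at most $\theta(x)$.

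**Lemma 6.** Let $y\in Y^\circ$ and $L=L(y)$.

1. $\operatorname{diam}(X_y,\omega_y)\le CL$.
2. If $v$ is smooth and $\omega_0$-psh on $X_y$, then $\sup v-\int v\,d\mu\le CL^3$ for $\mu\in\{\mu_y,\mu_y^0\}$.
3. At every point of $X_y$, we have $|\rho|\le CL^3$ and $\omega_F+CL^2\omega_{WP}\ge0$ on $TX$.

For polarized one-parameter degenerations, a sharper form of 1 is in [LT2]. The passage from a diameter bound to positivity in 3 follows [BCS].

*Proof.* Everything is trivial if $k=0$, so let $k\ge1$.

1. Let $x_0,x_1$ realize the diameter $d$, and let $u$ be the $\omega_y$-distance from $x_0$. By Bishop–Gromov, the $\omega_y$-balls of radius $d/4$ about $x_0$ and $x_1$ have $\mu_y$-measure at least $4^{-2k}$. By Lemma 5, both meet $\{|u-u_*|\le CL\}$. Hence $d\le CL$.

2. Normalize $\sup v=v(x_0)=-1$. The function $u=(-v)^{1/3}$ is dominated by $\omega_0-dd^c(-v)^{2/3}$. The submean inequality on the graph at $x_0$ gives $u_*\le C$. By Lemma 5, $\mu\{u>s\}\le e^{CL-cs}$. Hence $\int u^3d\mu\le CL^3$.

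3. On $(X_y,\omega_y)$ we have $\Delta\rho\le2k$. So (Q7) and parts 1 and 2 give $\operatorname{osc}\rho\le CL^3$. By its normalization, $\rho$ vanishes somewhere on $X_y$. This gives the first bound.

For the second, restrict the family to a disc through $y$ with coordinate $s$. Write $g$ for the coefficients of $\omega_F$, and let $j,l$ be fibre indices. Put
$$\kappa=(\omega_F^{\rm hor})_{s\bar s}=g_{s\bar s}-g^{\bar lj}g_{s\bar l}\,g_{j\bar s}.$$
At a given point choose fibre coordinates with $g_{j\bar l}=\delta_{jl}$ and $g_{s\bar l}=0$. Since $\omega_F$ is closed,
$$\sum_j\partial_j\partial_{\bar j}\kappa=\partial_s\partial_{\bar s}\log\det(g_{j\bar l})-\sum_{j,l}|\partial_{\bar j}g_{s\bar l}|^2\le(\omega_{WP})_{s\bar s}.$$
Here we used $\omega_y^k=V\Omega/f_*\Omega$. Also $\int\kappa\,d\mu_y=\beta_{s\bar s}/(k+1)\ge0$. By (Q7) and part 1, $\kappa\ge-CL^2(\omega_{WP})_{s\bar s}$. ∎

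## 4. Convergence of the potentials

**Theorem 7.** On $X\times[0,\infty)$,
$$|\varphi-\varphi_\infty|\le C(1+t)^3e^{-t},\qquad|\dot\varphi|\le C(1+t)^{3/2}e^{-t/2},$$
$$e^{-C(1+t)^3}\omega_0\le\omega(t)\le e^{C(1+t)^3}\omega_0 .$$

*Proof.* Put $\Psi=e^t\varphi-(e^t-1)\varphi_\infty$. On $X^\circ$,
$$e^t\omega=(e^t-1)\omega_{\rm can}+\omega_0+dd^c\Psi,\qquad e^{-t}\dot\Psi=\log\frac{e^{kt}\omega^n}{\binom nm\omega_{\rm can}^m\wedge\omega_F^k}.\tag{4.1}$$
In particular $\Psi$ is $\omega_0$-psh on the fibres. By (Q3), $|\Psi|+|\dot\Psi|\le Ce^t$ and $\omega^n\le C\Omega$. The main task is to prove
$$|\Psi(T)|\le CT^3\quad\text{for large }T.\tag{4.2}$$

**Set-up.** By (Q1), Lemma 4 and Hölder's inequality, $e^{\gamma L}\omega_{\rm can}^m$ has an $L^p$ density with respect to $\omega_Y^m$, for some $p>1$. So (Q6) gives bounded functions $w_Y,w_X$ and constants $c_Y,c_X>0$ with
$$(\omega_{\rm can}+dd^cw_Y)^m=c_Ye^{\gamma L}\omega_{\rm can}^m,\qquad(\omega_0+dd^cw_X)^n=c_Xe^{\gamma L}\Omega .$$
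These functions will keep maximum points away from $D$.

Put $S=NT$, where $N$ is a large constant depending on $n,\gamma,\alpha$. On $Y^\circ$ define
$$A=\int(\Psi-\rho)\,d\mu_y,\qquad A_2=\int\Psi\,d\mu_y^0-L .$$
By Lemma 6 there is a constant $B\ge1$ such that on $\{L\le4S\}$,
$$|A-A_2|<BS^3,\qquad|\rho|<BS^3,\qquad\omega':=\omega_F+\tfrac1nBS^2\omega_{WP}\ge0 .$$
Put
$$A_1=A-BS^2(L-2S),\qquad\rho_1=\rho-BS^2(L-2S),\qquad\rho_2=0 .$$
Then $A_1>A_2$ and $\rho_1>\rho_2$ on $\{L\le S\}$. The reverse inequalities hold on $\{3S\le L\le4S\}$. So we obtain continuous functions by setting $\hat A=\max(A_1,A_2)$ and $\hat\rho=\max(\rho_1,\rho_2)$ on $\{L<4S\}$, and $\hat A=A_2$ and $\hat\rho=\rho_2$ elsewhere.

**Fibre integrals.** By (4.1) and Lemma 4,
$$0\le V^{-1}f_*(e^t\omega\wedge\omega_0^k)\le(e^t+C_0)\omega_{\rm can}+dd^cA_2\quad\text{on }Y^\circ.\tag{4.3}$$
Put $\bar\omega=\int\omega^{\rm hor}d\mu_y>0$. On $\{L\le4S\}$, the positivity of $\omega'$ and Lemma 4 give
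$$
\begin{aligned}
e^t\bar\omega\le V^{-1}f_*(e^t\omega\wedge\omega'^k)
&=(e^t-1)\omega_{\rm can}+\beta+\tfrac knBS^2\omega_{WP}+dd^cA\\
&\le(e^t+CS^2)\omega_{\rm can}+dd^cA_1 .
\end{aligned}\tag{4.4}
$$
Let $P=e^{kt}(\omega|_{X_y})^k/\omega_y^k$, so that $\int P\,d\mu_y=1$. By (4.1),
$$\log\frac{(\omega^{\rm hor})^m}{\omega_{\rm can}^m}=e^{-t}\dot\Psi-\log P .$$
Integrate against $\mu_y$. The concavity of $\log\det$ and of $\log$ gives
$$e^{-t}\dot A_1\le\log(\bar\omega^m/\omega_{\rm can}^m).\tag{4.5}$$

**Upper bound.** The function $\hat A+w_Y-B'S^2t$ is upper semicontinuous and tends to $-\infty$ at $D$. So it attains its maximum on $Y^\circ\times[0,T]$. Suppose this happens at a time $t>0$, at a point where $\hat A=A_j$.

There $\dot A_j\ge B'S^2$. By (Q6), the form $\vartheta=\omega_{\rm can}-dd^cA_j$ satisfies $\vartheta\ge0$ and $\vartheta^m\ge c_Ye^{\gamma L}\omega_{\rm can}^m$. By (4.3) or (4.4), $\vartheta\le(e^T+CS^2)\omega_{\rm can}$. For large $T$ this gives $\gamma L\le mT+C$. Hence $L<S$, and so $j=1$.

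Since $dd^cA_1\le\omega_{\rm can}$ at this point, (4.4) and (4.5) give $\dot A_1\le CS^2$. This is a contradiction if $B'$ is a large constant.

The maximum is therefore attained at $t=0$, where $\Psi=0$. It follows that $A_2\le\hat A\le CS^3$. By Lemma 6, $\Psi(T)\le CS^3$ on $\{L\le S\}$.

Now let $x\in X$ be arbitrary, and let $U$ be a coordinate ball about $x$ of radius $e^{-T/\alpha}$. The function $\varphi$ is $C\omega_0$-psh, and $\varphi_\infty\in C^\alpha(X)$. The submean inequality thus gives
$$\Psi(x,T)\le C+\frac1{|U|}\int_U\Psi(T).$$
The set $\{L>S\}$ has volume at most $Ce^{-2\gamma S}$, and $\Psi(T)\le Ce^T$ on it. For large $N$ we conclude that
$$\Psi(x,T)\le CS^3+Ce^{T+2nT/\alpha-2\gamma S}\le CT^3 .$$

**Lower bound.** Let $\kappa=e^{-T}$ and $0<\varepsilon<1$. Let $t_0=\log(2C_3S^2)$, with $C_3$ specified below; then $t_0<T$ for large $T$. Consider a maximum point of
$$(1-\kappa)\hat\rho+\kappa w_X-\Psi-\varepsilon L-B'S^2t\quad\text{on }X^\circ\times[t_0,T].$$
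Suppose that $t>t_0$ and $\hat\rho=\rho_j$ at this point. Then $\dot\Psi\le-B'S^2$. By (Q6), the form
$$\vartheta=\omega_0+\kappa^{-1}dd^c\big(\Psi-(1-\kappa)\rho_j+\varepsilon L\big)$$
satisfies $\vartheta\ge0$ and $\vartheta^n\ge c_Xe^{\gamma L}\Omega$.

Put $\omega_1'=\omega'$ and $\omega_2'=\omega_0$. By (4.1) and Lemma 4,
$$e^t\omega\ge(e^t-C_3S^2)\omega_{\rm can}+(1-\kappa)\omega_j'+\kappa\vartheta,\qquad C_3=1+C_0+BC_0 .$$
All three terms on the right are semipositive. Keeping only the last one gives $\gamma L\le2nT+C$. Hence $L<S$ and $j=1$. Keeping the first two and using (4.1) gives
$$e^{-t}\dot\Psi\ge m\log(1-C_3S^2e^{-t})+k\log(1-\kappa)\ge-CS^2e^{-t}.$$
This is a contradiction for large $B'$.

So the maximum occurs at $t_0$, where $|\Psi|\le CS^2$. Letting $\varepsilon\to0$ gives $\Psi(T)\ge-CS^3$. This proves (4.2), and with it the first estimate of the theorem.

**The remaining estimates.** We have $\ddot\varphi+\dot\varphi=-R-m$, so $|\ddot\varphi|\le C$. Hence $|\dot\varphi(t)|\le C(1+t)^3e^{-t}/s+Cs$ for all $s>0$. Optimizing in $s$ gives the second estimate.

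Let $\Box=\partial_t-\operatorname{tr}_\omega dd^c$. The parabolic Schwarz inequality is $\Box\log\operatorname{tr}_\omega\omega_0\le C\operatorname{tr}_\omega\omega_0+1$. For a large constant $B''$ and $t\ge1$, (4.1) and Lemma 4 then give
$$\Box\big(\log\operatorname{tr}_\omega\omega_0-B''\Psi-\varepsilon L\big)\le-\operatorname{tr}_\omega\omega_0+Ce^t .$$
Apply the maximum principle on $X^\circ\times[1,T]$, use (4.2), and let $\varepsilon\to0$. We get $\log\operatorname{tr}_\omega\omega_0\le CT^3$. Together with $\omega^n\le C\Omega$, this gives the third estimate. ∎

## 5. Proof of Theorem 1

We may assume that $t$ is large. We may also assume $n\ge2$, by taking the product with a flat elliptic curve if $n=1$. Put
$$\Lambda=B_1t^3,\qquad h^2=B_2t^3e^{-t},$$
where first $B_1$ and then $B_2$ are chosen large. Thus $h\Lambda=Ct^{9/2}e^{-t/2}$.

The metrics $\omega(t)$ and $\omega(t+1)$ satisfy (A) and (B), with $K$ independent of $t,B_1,B_2$. Indeed, Theorem 7 and (Q5) bound the curvature and its derivative by $e^{Ct^3}$. Balls of radius $s\le1$ have volume at least $e^{-Ct^3}s^{2n}$, so the injectivity radius is at least $e^{-Ct^3}$ by [CGT]. With (Q3), this gives (A). Condition (B) follows from (Q3), Theorem 7 and the two identities
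$$\operatorname{Ric}=-\omega_Y-dd^c(\dot\varphi+\varphi),\qquad\operatorname{Ric}=-\omega+e^{-t}(\omega_0-\omega_Y)-dd^c\dot\varphi .$$

We will use the following observation twice. Suppose a bounded, locally Lipschitz function on $X^\circ$ is dominated there by a closed positive current on $X$ in the class $[\omega(s)]$. Then its $\omega(s)$-energy is at most $n\operatorname{vol}(X,\omega(s))\le K$. It belongs to $W^{1,2}(X)$, since $X\setminus X^\circ$ has real codimension at least two.

Fix $x_0\in X$.

**The lower bound for $d_t$.** Let
$$u=(1-e^{-t})^{1/2}\,d_{\rm can}(f(x_0),f(\cdot)),\qquad\phi=-e^{-t}\Psi(t).$$
By (4.1), $\omega(t)+dd^c\phi=(1-e^{-t})\omega_{\rm can}+e^{-t}\omega_0$. This current is positive on $X$ and dominates $u$ on $X^\circ$. By (4.2), $|\phi|\le h^2$. So (D) holds with $E=X\setminus X^\circ$.

To verify (C) we use an argument of Y. Li [Li]. Integrating by parts against a cutoff and using $\varphi_\infty\in C^\alpha(X)$, we find on $\omega_0$-balls $B_s$ that
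$$\int_{B_s}|\nabla u|_{\omega_0}^2\,\omega_0^n\le C\int_{B_s}\omega_{\rm can}\wedge\omega_0^{n-1}\le Cs^{2n-2+\alpha}.$$
By Morrey's lemma, $u$ is bounded in $C^{\alpha/2}(X,\omega_0)$, uniformly in $x_0$ and $t$. Since $d_0\le e^{Ct^3}d_t$, condition (C) holds for large $B_1$. Theorem 3 gives
$$d_{\rm can}(f(x_0),f(x))\le d_t(x_0,x)+Ct^{9/2}e^{-t/2}.\tag{5.1}$$

**The upper bound for $d_t$.** Let $v=d_t(x_0,\cdot)$, and define $\bar v(y)=\int v\,d\mu_y^0$ on $Y^\circ$. On each smooth fibre, $e^{t/2}v$ is dominated by $e^t\omega(t)|_{X_y}\in[\omega_0|_{X_y}]$. By Theorem 7 it is $e^{Ct^3}$-Lipschitz on $(X,\omega_0)$. Lemma 5 gives
$$|v-\bar v|\le Ct^3e^{-t/2}\quad\text{on }X^\circ.\tag{5.2}$$
This is trivial if $k=0$.

Let $W\in T_yY^\circ$, and let $\widetilde W$ be its $\omega_0$-horizontal lift. Since $\omega_0$ is closed, horizontal transport preserves the measures $\mu_y^0$. So for almost every $y$,
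$$d\bar v(W)^2=\Big(\int dv(\widetilde W)\,d\mu_y^0\Big)^2\le\int\omega(t)[\widetilde W]\,d\mu_y^0\le V^{-1}f_*\big(\omega(t)\wedge\omega_0^k\big)[W].\tag{5.3}$$

Put $c_t=(1-e^{-t-1})/(1+C_0e^{-t})$. Define $u=\sqrt{c_t}\,\bar v$ on $X^\circ$ and $u=\sqrt{c_t}\,v$ elsewhere. Set
$$\phi_0=c_te^{-t}A_2(t)-e^{-t-1}\Psi(t+1).$$
By (4.1),
$$\omega(t+1)+dd^c\phi_0=e^{-t-1}\omega_0+c_te^{-t}\big((e^t+C_0)\omega_{\rm can}+dd^cA_2(t)\big).$$
By (4.3) and (5.3), this form is positive and dominates $u$ on $X^\circ$. By (4.2),
$$-e^{-t}(Ct^3+L)\le\phi_0\le Ct^3e^{-t}.$$
In particular, $\phi_0$ extends to an $\omega(t+1)$-psh function on $X$.

Let $\phi=\max(\phi_0,-h^2)$ and $E=(X\setminus X^\circ)\cup\{L\ge B_2t^3/2\}$. For large $B_2$ we have $|\phi|\le h^2$, and $\phi=\phi_0$ outside $E$. Moreover
$$\operatorname{vol}_{\omega(t+1)}(E)\le Ce^{-\gamma B_2t^3}\le e^{-C_*\Lambda}.$$
Thus (D) holds for $\omega(t+1)$. Condition (C) follows from (5.2) and $d_t\le e^{Ct^3}d_{t+1}$. Theorem 3, (5.2) and the diameter bound now give
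$$d_t\le d_{t+1}+Ct^{9/2}e^{-t/2}\quad\text{on }X\times X .$$
Summing over the times $t,t+1,\dots$, we obtain
$$d_t\le\liminf_{j\to\infty}d_{t+j}+Ct^{9/2}e^{-t/2}.$$

Let $x,x'\in X^\circ$. The fibres are connected, so every smooth path in $Y^\circ$ from $f(x)$ to $f(x')$ lifts to a path from $x$ to $x'$. By (Q4), the $\omega(s)$-length of the lift tends to the $\omega_{\rm can}$-length of the path as $s\to\infty$. Hence
$$d_t(x,x')\le d_{\rm can}(f(x),f(x'))+Ct^{9/2}e^{-t/2}.$$
By continuity this holds on $X\times X$. Together with (5.1), it proves Theorem 1. ∎

## 6. Proof of Theorem 2

Fix $y\in Y^\circ$ and put $d=\operatorname{diam}(X_y,\omega_y)>0$. Trivialize $f$ smoothly near $y$, and dilate the base coordinates by $e^{t/2}$. By (Q4), the Riemannian metrics of $e^t\omega(t)$ converge locally uniformly to the product metric on $\mathbb R^{2m}\times(X_y,\omega_y)$.

A minimizing geodesic of length $d$ in $X_y$ gives an isometric copy of the cube $[0,d]^{2m+1}$ in this product. For any integer $N\ge2$, the cube contains $N^{2m+1}$ points whose mutual distances lie between $d/N$ and $\sqrt{2m+1}\,d$.

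Suppose that
$$\liminf_{t\to\infty} e^{t/2}d_{GH}\big((X,d_t),(Y,d_{\rm can})\big)<\frac d{8N}.$$
Then for arbitrarily large $t$, the space $Y$ contains $N^{2m+1}$ points whose mutual distances lie between
$$\frac{d}{2N}\,e^{-t/2}\quad\text{and}\quad2\sqrt{2m+1}\,d\,e^{-t/2}.$$
The Bishop–Gromov inequality on the $\mathrm{RCD}(-1,2m)$ space $Y$ bounds the number of such points by $C_mN^{2m}$. This is a contradiction once $N>C_m$. So the theorem holds with $c_m=1/(8N)$. ∎
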